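# A short proof that satisficing learners reach equilibrium in symmetric stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yongacoglu, Arslan and Yüksel proved that independent learners who keep their policy when satisfied, and search at random otherwise, reach an ε-equilibrium with high probability in symmetric stochastic games. We give a short, self-contained proof for the same algorithm under the same hypotheses. It uses no stochastic approximation theorem and constructs no path to equilibrium. The learners' estimates are running averages, so the law of large numbers controls them. The number of distinct policies in use then gives a one-phase drift inequality, from which the theorem follows.

## 1. Known results and what is new

The result we reprove is Theorem 5.1 of Yongacoglu, Arslan and Yüksel [1]. Their algorithm combines the regret testing of Foster and Young [2] with the exploration phases of Arslan and Yüksel [3]. Their proof rests on *satisficing paths*, which are sequences of policy profiles in which only unsatisfied players move.

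I know of no simpler proof in the later literature. The path method is adapted to mean-field games in [4] and to generalized weakly acyclic games in [5]. Paths to exact equilibrium exist in all finite normal-form games [6] and all finite Markov games [7]. Those two results use the whole continuum of mixed policies, so they do not cover the finite policy sets that the algorithm searches. On a finite set, paths can fail to exist without symmetry [5].

**What is new** is the proof, which replaces each of the three parts of the original.

| Part | Proof in [1] | Proof here |
|---|---|---|
| Estimates | Cites stochastic approximation theory [8], then a separate lemma of [3] for uniformity in the initial values, which must also be adapted to the second table of estimates | One inequality, proved in full, for both tables and all initial values |
| Symmetry | Builds a path by growing a cohort of players, with four invariants, two extension rules and two stopping rules | One move, which lowers the number of distinct policies or reaches equilibrium |
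| Dynamics | Follows shortest paths over blocks of phases, conditions on accuracy throughout a block, and compares with interleaved auxiliary sequences | One inequality about a single phase |

The proof uses only the Bellman equations for finite discounted Markov decision processes (MDPs), the recurrence of finite irreducible Markov chains, the strong Markov property, and the strong law of large numbers. Section 4 also recovers the path theorems of [1], although the main proof no longer needs them.

**Credit for ideas.** From [1] come the observation that players with equal policies are equally satisfied, and the idea of exploiting it by imitation. Convergence of Q-learning is classical [8, 9]. Reading the step size $1/n$ as averaging and closing a contraction estimate with a limsup are familiar devices (see, for example, [10, 11]). So are exponential potentials in drift analysis [12].

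## 2. The theorem

### The game

There are $N$ players, a finite state set $X$, a finite action set $U$, and a discount factor $\beta\in(0,1)$. In state $x$, a joint action $u\in U^N$ costs player $i$ the amount $c^i(x,u)$, and the next state has law $P(\cdot\mid x,u)$. The game is *symmetric*: for every permutation $\sigma$ of the players, writing $(\sigma u)^i=u^{\sigma(i)}$,
$$c^i(x,\sigma u)=c^{\sigma(i)}(x,u),\qquad P(\cdot\mid x,\sigma u)=P(\cdot\mid x,u).$$

A (stationary) *policy* assigns a distribution on $U$ to each state. A *profile* $\pi=(\pi^1,\dots,\pi^N)$ gives one policy to each player.

When the others follow $\pi$, player $i$ faces an MDP. Let $J^i_\pi(x)$ be the expected discounted cost of her policy $\pi^i$ in this MDP, and let $Q^i_\pi(x,a)$ be the MDP's optimal action-value function. Her *gap* at $x$ is
$$g^i_\pi(x)=J^i_\pi(x)-\min_a Q^i_\pi(x,a).$$
Fix $\varepsilon\ge0$. Player $i$ is *satisfied* at $\pi$ if $g^i_\pi(x)\le\varepsilon$ for all $x$, that is, if $\pi^i$ is an $\varepsilon$-best response. A profile is an *$\varepsilon$-equilibrium* if every player is satisfied.

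### The algorithm of [1, §5]

The players choose policies from a common finite set $\Pi$. Time is divided into phases of lengths $T_0,T_1,\dots$. In phase $k$ they play a fixed profile $\pi_k\in\Pi^N$, where $\pi_0$ is arbitrary.

Player $i$ keeps two tables, $Q\in\mathbb R^{X\times U}$ and $J\in\mathbb R^X$. At the start of each phase she sets them to arbitrary values in fixed compact sets. To describe both tables at once, define the current entry $z_t$ and the operation $v$ by
$$z_t=(x_t,u^i_t),\quad vQ(x)=\min_aQ(x,a)\qquad\text{for the table }Q,$$
$$z_t=x_t,\quad vJ(x)=J(x)\qquad\text{for the table }J.$$
After observing her cost $c_t=c^i(x_t,u_t)$ and the next state, she changes one entry of each table $F\in\{Q,J\}$:
$$F_{t+1}(z_t)=\Big(1-\frac1n\Big)F_t(z_t)+\frac1n\Big(c_t+\beta\,vF_t(x_{t+1})\Big).\tag{1}$$
Here $n$ counts the visits to $z_t$ in the current phase, including this one.

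At the end of the phase she applies the *test*
$$J(x)-\min_aQ(x,a)\le\varepsilon+d^i\quad\text{for all }x.$$
If it passes, she keeps her policy. If it fails, then with probability $e^i\in(0,1)$ she draws her next policy uniformly from $\Pi$. Otherwise she draws it from $\Pi$ by an arbitrary rule depending on her policy and tables. The players randomize independently.

### Hypotheses and statement

The following are Assumptions 2–4 of [1].

- **(A1)** Every policy in $\Pi$ gives every action positive probability in every state, and $\Pi^N$ contains an $\varepsilon$-equilibrium.
- **(A2)** For all $i$, $0<d^i<\bar d$. Here $\bar d$ is the smallest nonzero value of $|g^j_\pi(x)-\varepsilon|$ over all players $j$, profiles $\pi\in\Pi^N$ and states $x$ (or $\infty$ if there is none).
- **(A3)** Every state can be reached from every state with positive probability under some finite sequence of joint actions.

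Throughout, the game and all parameters other than the phase lengths are fixed. Put
$$p=\prod_{i=1}^N\frac{e^i}{|\Pi|},\qquad \lambda=\frac p4,\qquad \theta=\lambda^N.$$

**Theorem.** *Assume (A1)–(A3). For every $\delta\in(0,\frac12]$ there is $T(\delta)$ such that, if $T_k\ge T(\delta)$ for all $k$, then*
$$\Pr(\pi_k\text{ is not an }\varepsilon\text{-equilibrium})\le 2(1-\theta)^k+\frac{2\delta}{\theta}\qquad\text{for all }k\ge0.$$

Given $\psi\in(0,1)$, take $\delta=\psi\theta/4$. Then $\pi_k$ is an $\varepsilon$-equilibrium with probability at least $1-\psi$ for every $k\ge\theta^{-1}\log(4/\psi)$. This is Theorem 5.1 of [1].

## 3. Proof

Call a player's test *correct* if she is satisfied and it passes, or she is unsatisfied and it fails.

**Lemma 1.** *For every $\delta>0$ there is $T(\delta)$ such that, in a phase of length at least $T(\delta)$, all tests are correct with probability at least $1-\delta$, whatever the profile in $\Pi^N$, the initial state and the initial tables.*

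*Proof.* Fix $\pi\in\Pi^N$ and an initial state, and let the phase start at time $0$ and run forever. Consider one table $F$ of one player $i$. Let $F^*$ be its true value, $Q^i_\pi$ or $J^i_\pi$. In both cases the Bellman equation reads
$$F^*(z)=\mathbb E\big[c_t+\beta\,vF^*(x_{t+1})\,\big|\,z_t=z\big].\tag{2}$$

The trajectory of play does not depend on the tables. We may therefore run (1) along it from every allowed initial table, and set
$$D_t=\sup_{F_0}\|F_t-F^*\|_\infty .$$
The sequence $D_t$ is bounded. Indeed, if $M$ bounds both the initial tables and $|c^i|/(1-\beta)$, then (1) preserves $\|F_t\|_\infty\le M$.

By (A1) and (A3), the finite Markov chain $(x_t,u_t)$ is irreducible. So almost surely each entry $z$ is visited at infinitely many times $\tau_1<\tau_2<\cdots$. By the strong Markov property and (2), the bounded variables
$$y_j=c_{\tau_j}+\beta\,vF^*(x_{\tau_j+1})$$
are i.i.d. with mean $F^*(z)$.

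Suppose $z$ has been visited $n\ge1$ times before time $t$. Then (1) says that $F_t(z)$ is the average of the $n$ numbers $c_{\tau_j}+\beta\,vF_{\tau_j}(x_{\tau_j+1})$. Since $v$ is 1-Lipschitz in the sup norm, the $j$th number is within $\beta D_{\tau_j}$ of $y_j$. Hence
$$|F_t(z)-F^*(z)|\le\Big|\frac1n\sum_{j=1}^n y_j-F^*(z)\Big|+\frac\beta n\sum_{j=1}^nD_{\tau_j}.$$
The right side does not involve $F_0$, and its first term tends to $0$ almost surely by the strong law. Taking the supremum over $F_0$ and over the finitely many entries $z$ gives
$$\limsup_t D_t\le\beta\limsup_t D_t.$$
So $D_t\to0$ almost surely.

Each quantity $J(x)-\min_aQ(x,a)$ in the test therefore converges almost surely to $g^i_\pi(x)$, uniformly in the initial tables. By (A2), this limit is either at most $\varepsilon$ or at least $\varepsilon+\bar d$, and the threshold $\varepsilon+d^i$ lies strictly between the two. So after some almost surely finite time, all players' tests are correct for all initial tables. Choose $T(\delta)$ to exceed this time with probability at least $1-\delta$, for each of the finitely many profiles and initial states. ∎

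Define the *rank* of a profile by
$$r(\pi)=\begin{cases}0&\text{if $\pi$ is an $\varepsilon$-equilibrium,}\\ \text{the number of distinct policies among }\pi^1,\dots,\pi^N&\text{otherwise.}\end{cases}$$

**Lemma 2.** *If $\pi\in\Pi^N$ has positive rank, then some $\pi'\in\Pi^N$ of smaller rank differs from $\pi$ only in the policies of players unsatisfied at $\pi$.*

*Proof.* First, two players with $\pi^i=\pi^j$ have the same gaps. To see this, let $\sigma$ swap $i$ and $j$. Let $u$ be the random joint action in state $x$ when $i$ plays $a$ and the others follow $\pi$. Then $\sigma u$ has the law of the joint action when $j$ plays $a$ and the others follow $\pi$. By symmetry, $c^j(x,\sigma u)=c^i(x,u)$ and $P(\cdot\mid x,\sigma u)=P(\cdot\mid x,u)$. So $i$ and $j$ use the same policy in the same MDP.

Now pick an unsatisfied player, and let $C$ be the set of players who use her policy. All of them are unsatisfied. If $C$ contains every player, move them to an $\varepsilon$-equilibrium in $\Pi^N$. Otherwise, let them all copy the policy of one player outside $C$. This removes one policy from use and adds none. In both cases the rank falls. ∎

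**Proof of the Theorem.** Take $T(\delta)$ from Lemma 1. Let $\mathcal F_k$ be the history up to the start of phase $k$, including $\pi_k$, the current state and the initial tables. Put
$$W_k=1-\lambda^{r(\pi_k)}\in[0,1].$$
We claim that
$$\mathbb E[W_{k+1}\mid\mathcal F_k]\le(1-\theta)W_k+\delta.\tag{3}$$
Condition on $\mathcal F_k$ and write $r=r(\pi_k)$. By Lemma 1, all tests in phase $k$ are correct with probability at least $1-\delta\ge\frac12$.

If $r=0$, then after correct tests nobody moves and $W_{k+1}=0$. So the left side of (3) is at most $\delta$.

If $r\ge1$, take $\pi'$ from Lemma 2. After correct tests, the satisfied players stay put, and each unsatisfied player $i$ independently chooses $\pi'^{\,i}$ with probability at least $e^i/|\Pi|$. So the rank falls with probability at least $p/2=2\lambda$. Since $r\le N$,
$$\mathbb E[W_{k+1}\mid\mathcal F_k]\le1-2\lambda\cdot\lambda^{r-1}=W_k-\lambda^r\le W_k-\theta\le(1-\theta)W_k .$$
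This proves (3).

Taking expectations and iterating gives $\mathbb E W_k\le(1-\theta)^k+\delta/\theta$. If $\pi_k$ is not an $\varepsilon$-equilibrium, then $W_k\ge1-\lambda\ge\frac12$. Markov's inequality finishes the proof. ∎

## 4. The path theorems

For completeness we recover the structural results of [1], its Theorems 3.6–3.8. An *$\varepsilon$-satisficing path* is a sequence of profiles in which, at each step, every satisfied player keeps her policy. As in [1], we use Fink's theorem [13]: every finite discounted stochastic game has a stationary $0$-equilibrium.

**Corollary (symmetric games).** *In a symmetric game, let $\varepsilon\ge0$, and let $\Pi$ be any set of policies such that $\Pi^N$ contains an $\varepsilon$-equilibrium. From every profile in $\Pi^N$, some $\varepsilon$-satisficing path within $\Pi^N$ reaches an $\varepsilon$-equilibrium in at most $\min(N,|\Pi|)$ steps. In particular, this holds when $\Pi$ is the set of all policies.*

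*Proof.* The only property of $\Pi$ used in Lemma 2 is that $\Pi^N$ contains an $\varepsilon$-equilibrium. Apply the lemma until the rank is $0$. The last sentence follows from Fink's theorem. ∎

The two-player theorem is a statement about connectedness. The proof below condenses the intermediate-value argument of [1].

**Proposition (two players).** *In any finite two-player discounted stochastic game, symmetric or not, and for any $\varepsilon\ge0$, every profile is joined to an $\varepsilon$-equilibrium by an $\varepsilon$-satisficing path of at most two steps.*

*Proof.* If both players are satisfied, there is nothing to prove. If neither is, they can move directly to an equilibrium. So suppose that only player 1 is satisfied at $\pi$. Player 2 may then move to any policy $\rho$. Let
$$A_i=\{\rho:\text{ player $i$ is satisfied at }(\pi^1,\rho)\},\qquad i=1,2.$$

Both sets are nonempty, since $A_1$ contains $\pi^2$ and $A_2$ contains a best response to $\pi^1$.

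Both sets are closed. Indeed, $J^i_\pi=(I-\beta^iP_\pi)^{-1}c^i_\pi$ is continuous in $\pi$, where $\beta^i$ is player $i$'s discount factor, and $P_\pi$ and $c^i_\pi$ are the transition matrix and mean cost under $\pi$. Satisfaction is the conjunction of the closed conditions $J^i_\pi(x)\le J^i_{(\gamma,\pi^{-i})}(x)+\varepsilon$ over all states $x$ and all stationary deviations $\gamma$ of player $i$.

Player 2's policy set is convex, hence connected, so $A_1$ and $A_2$ cannot partition it. If some $\rho$ lies in both, then $(\pi^1,\rho)$ is an $\varepsilon$-equilibrium. If some $\rho$ lies in neither, then both players can move from $(\pi^1,\rho)$ to an equilibrium. ∎
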